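\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\p{\mathbb{P}}
\def\e{\mathbb{E}}

\begin{document}

\title[A short proof for the harmonic moments of a BPRE]{A short proof of the phase transition for the harmonic moments of a supercritical branching process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a supercritical branching process $(Z_n)$ in an i.i.d.\ environment, in which every individual has at least one child. Grama, Liu and Miqueu found the exact asymptotics of $\e[Z_n^{-r}\,|\,Z_0=k]$ for all $r>0$, with three regimes separated by a critical order $r_k$. We give a short and self-contained proof of their theorem, including the three limit constants. One explicit Lyapunov function replaces the preliminary study of the harmonic moments of the martingale limit and of the small values of $Z_n$. The proof also shows that their moment assumption on the conditional mean of the offspring law can be removed.
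\end{abstract}

\maketitle

\section{Introduction}

In a branching process in a random environment (BPRE), the offspring law is drawn at random in each generation and is shared by all the individuals of that generation. The model goes back to Smith and Wilkinson \cite{SW}, and its basic limit theory to Athreya and Karlin \cite{AK}. In the supercritical case, the harmonic moments $\e[Z_n^{-r}]$ control the lower deviations of $Z_n$ and the accuracy of the ratio $Z_{n+1}/Z_n$ as an estimator. Ney and Vidyashankar \cite{NV} determined their asymptotics for the Galton--Watson process. For a BPRE, Huang and Liu \cite{HL} treated small orders $r$ under boundedness conditions, and Grama, Liu and Miqueu \cite{GLM} treated all orders, assuming that each individual has at least one child. Processes with immigration were considered by Huang, Wang and Wang \cite{HWW} and recently by Gonz\'alez, Minuesa, del Puerto and Vidyashankar \cite{GMPV}.

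The purpose of this paper is to give a simpler proof of the main theorem of \cite{GLM}. We first describe it for $Z_0=1$. Write $m_0$ for the mean of the first offspring law, $\gamma=\p(Z_1=1)$ and $c_r=\e m_0^{-r}$. The theorem states that, with an explicit constant $C(r)\in(0,\infty)$,
\begin{equation}\label{intro-thm}
\e[Z_n^{-r}]\sim C(r)\times
\begin{cases}
\gamma^n & \text{if } c_r<\gamma,\\
n\gamma^n & \text{if } c_r=\gamma,\\
c_r^n & \text{if } c_r>\gamma.
\end{cases}
\end{equation}

The difficult point is that the constants are finite. In \cite{GLM} this is deduced from two theorems of the companion paper \cite{GLM2}. The first is a criterion for the existence of harmonic moments of the limit $W$ of the normalized population size. The second, which depends on the first, concerns the probabilities $\p(Z_n=j)$. The proof of the criterion goes through a preliminary decay estimate for the Laplace transform of $W$, a lemma on functional inequalities, a downward induction on the number of ancestors, and a separate reduction for environments in which everybody has exactly one child. The approach to \cite[Theorem 3.18]{GMPV} also passes through inverse moments of the normalized population, taken under a tilted law and for large initial states, and combines them with a first-exit identity.

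We work instead with the Markov chain $(Z_n)$ under the original law, and estimate only one generation. For $\rho\geq c_r$ and $\rho>\gamma$, we write down a function $V(j)$, comparable to $j^{-r}$, such that
\begin{equation}\label{intro-drift}
\e[V(Z_1)\,|\,Z_0=j]\leq \rho V(j)\qquad\text{for all } j\geq1.
\end{equation}
Iteration gives $\e[Z_n^{-r}]=O(\rho^n)$. Since the endpoint $\rho=c_r$ is allowed, this bound and its version for several ancestors give the finiteness of all three constants. Small and large states are handled by the same inequality. No estimate on $W$ is used, not even the fact that $W>0$, and the only tools are standard inequalities and convergence theorems.

Several ingredients are borrowed. The change of measure is that of \cite{HL,GLM}. The first-step recursion \eqref{recursion} and the integral forms of the constants come from \cite{GLM}, and the monotonicity defining $Q_k$ from \cite{GLM2}. Inequalities like \eqref{intro-drift} are the usual Foster--Lyapunov drift conditions \cite{MT}. Summing one-step errors along a geometric scale is familiar from population-size-dependent branching, see Klebaner \cite{Kl}, and truncation is the classical way to use an $L\log L$ condition. Our contribution is the function \eqref{def-h} and the resulting proof of Proposition \ref{prop-bound}.

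Section \ref{sec-main} contains the notation and the statements. The main theorem is proved in Section \ref{sec-proof}, and two consequences are derived in Section \ref{sec-appl}.

\section{Main results}\label{sec-main}

Let $\xi=(\xi_0,\xi_1,\ldots)$ be an i.i.d.\ sequence with marginal law $\tau_0$. Each $\xi_n$ determines an offspring law $(p_i(\xi_n))_{i\geq0}$, with generating function $f_n$ and mean $m_n=m(\xi_n)$. The process is given by
\[
Z_{n+1}=\sum_{i=1}^{Z_n}N_{n,i},\qquad n\geq0,
\]
where, given $\xi$, the $N_{n,i}$ are independent and $N_{n,i}$ has generating function $f_n$. We write $\p_\xi,\e_\xi$ for the quenched law and expectation (given $\xi$), and $\p_k,\e_k$ for the annealed ones when $Z_0=k$. If no initial state is indicated, then $Z_0=1$. We always assume that
\begin{equation}\label{standing}
p_0(\xi_0)=0\ \text{ a.s.},\qquad m_0<\infty\ \text{ a.s.},\qquad \p(m_0>1)>0 .
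\end{equation}
Under $\p_k$, the process $(Z_n)$ is then a non-decreasing homogeneous Markov chain.

Set $\Pi_0=1$, $\Pi_n=m_0\cdots m_{n-1}$ and $W_n=Z_n/\Pi_n$. The sequence $(W_n)$ is a positive martingale for the filtration $\mathcal F_n=\sigma(\xi,Z_0,\ldots,Z_n)$, and we call $W$ its a.s.\ limit. Let $\phi_\xi(t)=\e_\xi e^{-tW}$. The families of distinct ancestors are i.i.d.\ given $\xi$, so the quenched Laplace transform of $W$ when $Z_0=j$ is $\phi_\xi^j$. The $L\log L$ condition will be used in the form
\begin{equation}\label{LlogL}
\e[W_1\log^+W_1]<\infty .
\end{equation}

For $k\geq1$ and $r>0$, put
\[
\gamma_k=\p_k(Z_1=k)=\e[p_1^k(\xi_0)]<1,\qquad c_r=\e m_0^{-r}.
\]
As $r$ goes from $0$ to $\infty$, $c_r$ decreases continuously and strictly from $1$ to $\p(p_1(\xi_0)=1)$. If $\p(0<p_1(\xi_0)<1)>0$, the equation $c_r=\gamma_k$ therefore has a unique solution $r_k\in(0,\infty)$, and moreover $\gamma_{k+1}<\gamma_k$. Otherwise $c_r>\gamma_k$ for all $r$, and we set $r_k=\infty$. In both cases $c_r-\gamma_k$ has the sign of $r_k-r$.

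Let $\p_k^{(r)}$ be the annealed law obtained by replacing $\tau_0(dx)$ with $c_r^{-1}m(x)^{-r}\tau_0(dx)$, the quenched laws being unchanged. Let $\phi_k^{(r)}(t)=\e_k^{(r)}e^{-tW}$. Finally, for $t\in[0,1)$, put
\[
G_{k,n}(t)=\e_k t^{Z_n},\qquad \bar G_{k,1}(t)=G_{k,1}(t)-\gamma_kt^k,\qquad
Q_k(t)=\lim_{n\to\infty}\frac{G_{k,n}(t)}{\gamma_k^n}.
\]
The function $Q_k$ is needed only when $r_k<\infty$. Its existence and finiteness will be part of the proof.

\begin{theorem}\label{thm-main}
Let $k\geq1$ and $r>0$. If $r\leq r_k$, assume \eqref{LlogL}. Then the following limits exist and belong to $(0,\infty)$:
\begin{align}
\lim_{n\to\infty}\frac{\e_k[Z_n^{-r}]}{\gamma_k^n}
&=\frac1{\Gamma(r)}\int_0^\infty Q_k(e^{-t})\,t^{r-1}dt
&&\text{if } r>r_k,\label{lim-large}\\
\lim_{n\to\infty}\frac{\e_k[Z_n^{-r}]}{n\gamma_k^n}
&=\frac1{\gamma_k\Gamma(r)}\,\e^{(r)}\!\int_0^\infty \bar G_{k,1}(\phi_\xi(t))\,t^{r-1}dt
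&&\text{if } r=r_k,\label{lim-crit}\\
\lim_{n\to\infty}\frac{\e_k[Z_n^{-r}]}{c_r^n}
&=\frac1{\Gamma(r)}\int_0^\infty \phi_k^{(r)}(t)\,t^{r-1}dt
&&\text{if } r<r_k.\label{lim-small}
\end{align}
\end{theorem}

This is \cite[Theorem 2.1]{GLM}, without its hypothesis that $\e m_0^{r_k+\varepsilon}<\infty$ for some $\varepsilon>0$. Condition \eqref{LlogL} is not an additional restriction. Since $W_1\leq Z_1$, it follows from the condition $\e[(Z_1/m_0)\log^+Z_1]<\infty$, which is introduced in \cite{GLM} before the theorem and used in its proof. Nor can it simply be omitted when $r\leq r_k$. For a Galton--Watson process violating it, $W=0$ a.s.\ by the Kesten--Stigum theorem \cite{KS}, and the integrals in \eqref{lim-crit} and \eqref{lim-small} diverge.

All three cases will be deduced from one bound.

\begin{proposition}\label{prop-bound}
Let $k\geq1$ and $r>0$, and let $\rho$ satisfy $\rho\geq c_r$ and $\rho>\gamma_k$. If $\rho=c_r$, assume \eqref{LlogL}. Then there is a constant $C<\infty$ such that
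\[
\e_j[Z_n^{-r}]\leq Cj^{-r}\rho^n\qquad\text{for all } j\geq k \text{ and } n\geq0 .
\]
\end{proposition}

The case $r>r_k$ of Theorem \ref{thm-main} requires nothing beyond \eqref{standing}. It thus removes the moment conditions from the summability statement in \cite[Theorem 2.3]{GLM2} and from \cite[Corollary 2.5]{GLM}.

\begin{corollary}\label{cor}
Let $k\geq1$ and suppose that $r_k<\infty$.
\begin{enumerate}
\item[a)] The limits $q_{k,j}=\lim_n\gamma_k^{-n}\p_k(Z_n=j)$ exist, and $\sum_{j\geq k}j^{-r}q_{k,j}<\infty$ for every $r>r_k$.
\item[b)] If $k_n\geq k$ and $\log k_n=o(n)$, then $n^{-1}\log\p_k(Z_n\leq k_n)\to\log\gamma_k$.
\end{enumerate}
\end{corollary}

\section{Proof of the main theorem}\label{sec-proof}

Section \ref{sec-aux} contains two estimates on the first generation and a remark on the martingale $(W_n)$. The two estimates yield Proposition \ref{prop-bound} in Section \ref{sec-prop}. The remark serves to identify the constants in Section \ref{sec-thm}.

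\subsection{Auxiliary results}\label{sec-aux}

The first lemma bounds, uniformly in the initial state, the probability that the population fails to grow by a fixed factor.

\begin{lemma}\label{lem-growth}
If $\rho>\gamma_k$, there exist $b>1$ and $\eta>0$ such that
\begin{equation}\label{growth}
\p_j(Z_1<bj)\leq\rho-\eta\qquad\text{for all } j\geq k .
\end{equation}
\end{lemma}

\begin{proof}
For $t\in(0,1)$ and $j\geq k$, Markov's inequality applied to $t^{Z_1}$ gives
\[
\p_\xi(Z_1<bj\,|\,Z_0=j)\leq\min\big\{1,(t^{-b}f_0(t))^j\big\}\leq (t^{-b}f_0(t))^k .
\]
Since $\e f_0(t)^k=\e_kt^{Z_1}\leq\gamma_kt^k+t^{k+1}$, we get $\p_j(Z_1<bj)\leq t^{-(b-1)k}(\gamma_k+t)$. Choose $t$ with $\gamma_k+t<\rho$, and then $b>1$ close enough to $1$.
\end{proof}

The second lemma is a law of large numbers with an error term. For $x\geq1$, define
\[
\delta(x)=s\left(\e(W_1-\sqrt x)^++x^{-1/4}\right),\qquad\text{where } s=\max(r,1).
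\]
As $\e W_1=1$, the function $\delta$ is finite and decreases to $0$.

\begin{lemma}\label{lem-lln}
For all $j\geq1$,
\begin{equation}\label{lln}
\e_j[(Z_1/j)^{-r}]\leq c_r+\delta(j).
\end{equation}
Under \eqref{LlogL}, we have $\sum_{n\geq0}\delta(b^n)<\infty$ for every $b>1$.
\end{lemma}

\begin{proof}
Let $M=j^{-1}\sum_{i\leq j}N_{0,i}$. Since $M\geq1$, and $1-u^r\leq s(1-u)^+$ for $u\geq0$,
\[
M^{-r}-m_0^{-r}=M^{-r}\big(1-(M/m_0)^r\big)\leq s\,(1-M/m_0)^+ .
\]
Put $Y_i=\min(N_{0,i}/m_0,\sqrt j)$ and $\bar Y=j^{-1}\sum_{i\leq j}Y_i\leq M/m_0$. Given $\xi$, the $Y_i$ are i.i.d., with $1-\e_\xi Y_1=\e_\xi(W_1-\sqrt j)^+$ and $\e_\xi Y_1^2\leq\sqrt j\,\e_\xi Y_1\leq\sqrt j$. The quenched variance of $\bar Y$ is thus at most $j^{-1/2}$, and
\[
\e_\xi(1-M/m_0)^+\leq(1-\e_\xi Y_1)+\e_\xi|\bar Y-\e_\xi Y_1|\leq\e_\xi(W_1-\sqrt j)^++j^{-1/4}.
\]
Averaging over $\xi$ proves \eqref{lln}. The last assertion follows from the bound
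\[
\sum_{n\geq0}(W_1-b^{n/2})^+\leq W_1\,\#\{n\geq0:b^{n/2}<W_1\}\leq W_1\Big(1+\frac{2\log^+W_1}{\log b}\Big).\qedhere
\]
\end{proof}

The third lemma is a variant of \cite[Lemma 2.1]{HL}. Because $x^{-r}$ is decreasing as well as convex, the $L^1$ convergence of $(W_n)$ is not needed. We use the convention $0^{-r}=\infty$.

\begin{lemma}\label{lem-mart}
For all $j\geq1$ and $r>0$,
\[
\lim_{n\to\infty}c_r^{-n}\e_j[Z_n^{-r}]=\e_j^{(r)}[W^{-r}]\in[j^{-r},\infty].
\]
\end{lemma}

\begin{proof}
The quenched law of $W_n$ depends only on $(\xi_0,\ldots,\xi_{n-1})$, whose law under $\p_j^{(r)}$ has density $c_r^{-n}\Pi_n^{-r}$ with respect to its law under $\p_j$. Hence $c_r^{-n}\e_j[Z_n^{-r}]=\e_j^{(r)}[W_n^{-r}]$. Under $\p_j^{(r)}$ the sequence $(W_n)$ is still a positive martingale, so $\e_j^{(r)}[W|\mathcal F_n]\leq W_n$ by Fatou's lemma. Jensen's inequality then gives $\e_j^{(r)}[W^{-r}|\mathcal F_n]\geq W_n^{-r}$. Taking expectations and using Fatou's lemma once more,
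\[
j^{-r}\leq\sup_{n\geq0}\e_j^{(r)}[W_n^{-r}]\leq\e_j^{(r)}[W^{-r}]\leq\liminf_{n\to\infty}\e_j^{(r)}[W_n^{-r}].\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop-bound}}\label{sec-prop}

Take $b$ and $\eta$ from Lemma \ref{lem-growth}, and let $\varepsilon(x)=(c_r+\delta(x)-\rho)^+$. This function is non-increasing and satisfies $\sum_n\varepsilon(b^n)<\infty$. Indeed, it vanishes for large $x$ if $\rho>c_r$, and Lemma \ref{lem-lln} applies if $\rho=c_r$. Define
\begin{equation}\label{def-h}
h(x)=\prod_{n=0}^{\infty}\Big(1+\frac{\varepsilon(b^nx)}{\eta}\Big),\qquad x\geq1 .
\end{equation}
Then $h$ is non-increasing, $1\leq h\leq h(1)<\infty$, and $h(x)=(1+\varepsilon(x)/\eta)\,h(bx)$.

Start the process from $j\geq k$. We always have $h(Z_1)\leq h(j)$, and $h(Z_1)\leq h(bj)$ when $Z_1\geq bj$. In other words,
\[
h(Z_1)\leq h(bj)\Big(1+\frac{\varepsilon(j)}{\eta}\mathbf 1_{\{Z_1<bj\}}\Big).
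\]
Multiply by $(Z_1/j)^{-r}$. This factor is at most $1$, and its mean is at most $\rho+\varepsilon(j)$ by \eqref{lln}. Using \eqref{growth}, we obtain
\begin{align*}
\e_j\big[(Z_1/j)^{-r}h(Z_1)\big]
&\leq h(bj)\Big(\rho+\varepsilon(j)+\frac{\varepsilon(j)}{\eta}(\rho-\eta)\Big)\\
&=\rho\,h(bj)\Big(1+\frac{\varepsilon(j)}{\eta}\Big)=\rho\,h(j).
\end{align*}
So $V(j)=j^{-r}h(j)$ satisfies $\e_jV(Z_1)\leq\rho V(j)$ for all $j\geq k$. The chain never leaves $\{k,k+1,\ldots\}$, and the Markov property yields
\[
\e_j[Z_n^{-r}]\leq\e_jV(Z_n)\leq\rho^nV(j)\leq h(1)\,j^{-r}\rho^n .
\]
This is the required bound, with $C=h(1)$.\qed

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-thm}

By Tonelli's theorem, every random variable $X\geq0$ satisfies
\begin{equation}\label{gamma}
\e[X^{-r}]=\frac1{\Gamma(r)}\int_0^\infty\e[e^{-tX}]\,t^{r-1}dt .
\end{equation}

a) \emph{The case $r<r_k$.} Here $c_r>\gamma_k$. By Lemma \ref{lem-mart}, $c_r^{-n}\e_k[Z_n^{-r}]$ tends to $\e_k^{(r)}[W^{-r}]>0$. This limit is finite by Proposition \ref{prop-bound} with $\rho=c_r$, and \eqref{gamma} gives \eqref{lim-small}.

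\medskip
In the two remaining cases $r_k<\infty$, so that $\gamma_{k+1}<\gamma_k$. We may therefore apply Proposition \ref{prop-bound} with $k+1$ in place of $k$ and with $\rho=\max\{c_r,(\gamma_k+\gamma_{k+1})/2\}$. It gives
\begin{equation}\label{above-k}
\e_j[Z_l^{-r}]\leq C\rho^l\qquad\text{for all } j>k,\ l\geq0 .
\end{equation}
Conditioning on $Z_1$, we have
\[
\e_k[Z_{l+1}^{-r}]=\gamma_k\e_k[Z_l^{-r}]+\gamma_k^ld_l,\qquad\text{where }
d_l=\sum_{j>k}\p_k(Z_1=j)\,\frac{\e_j[Z_l^{-r}]}{\gamma_k^l}.
\]
Dividing by $\gamma_k^{l+1}$ and summing over $l<n$, we get
\begin{equation}\label{recursion}
\frac{\e_k[Z_n^{-r}]}{\gamma_k^n}=k^{-r}+\frac1{\gamma_k}\sum_{l=0}^{n-1}d_l .
\end{equation}

b) \emph{The case $r>r_k$.} Here $c_r\leq\rho<\gamma_k$. By increasing $\rho$ slightly we may assume that $c_r<\rho<\gamma_k$, so that \eqref{above-k} does not require \eqref{LlogL}. Since $0\leq d_l\leq C(\rho/\gamma_k)^l$, the sequence \eqref{recursion} has a finite positive limit.

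To identify it, note that $\p_k(Z_{n+1}=j)\geq\gamma_k\p_k(Z_n=j)$, by restriction to the event $\{Z_1=k\}$. Hence $\gamma_k^{-n}\p_k(Z_n=j)$ increases to some $q_{k,j}\in[0,\infty]$, and $\gamma_k^{-n}G_{k,n}(t)$ increases to $Q_k(t)=\sum_jq_{k,j}t^j$. By \eqref{gamma} and monotone convergence,
\[
\frac{\e_k[Z_n^{-r}]}{\gamma_k^n}=\frac1{\Gamma(r)}\int_0^\infty\frac{G_{k,n}(e^{-t})}{\gamma_k^n}\,t^{r-1}dt
\longrightarrow\frac1{\Gamma(r)}\int_0^\infty Q_k(e^{-t})\,t^{r-1}dt ,
\]
which is \eqref{lim-large}. As the last integral is finite and $Q_k$ is non-decreasing, $Q_k$ is finite on $[0,1)$.

\medskip
c) \emph{The case $r=r_k$.} Here $\rho=c_r=\gamma_k$. By Lemma \ref{lem-mart}, the bound \eqref{above-k} and dominated convergence,
\[
d_l\longrightarrow d:=\sum_{j>k}\p_k(Z_1=j)\,\e_j^{(r)}[W^{-r}]\leq C,
\]
and $d>0$ because $\gamma_k<1$. By \eqref{recursion} and Ces\`aro's lemma, $\e_k[Z_n^{-r}]/(n\gamma_k^n)\to d/\gamma_k$. Finally, we have $\e_j^{(r)}e^{-tW}=\e^{(r)}[\phi_\xi(t)^j]$ and $\bar G_{k,1}(u)=\sum_{j>k}\p_k(Z_1=j)u^j$. So \eqref{gamma} and Tonelli's theorem give
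\[
d=\frac1{\Gamma(r)}\,\e^{(r)}\!\int_0^\infty\bar G_{k,1}(\phi_\xi(t))\,t^{r-1}dt .
\]
This proves \eqref{lim-crit} and completes the proof of Theorem \ref{thm-main}.\qed

\section{Applications}\label{sec-appl}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $r>r_k$. We saw in Section \ref{sec-thm} that $\gamma_k^{-n}\p_k(Z_n=j)$ increases to $q_{k,j}$. By monotone convergence, $\gamma_k^{-n}\e_k[Z_n^{-r}]$ increases to $L=\sum_jj^{-r}q_{k,j}$, which is finite by Theorem \ref{thm-main}. This proves a). As in \cite{GLM}, part b) then follows from Markov's inequality:
\[
\gamma_k^n=\p_k(Z_n=k)\leq\p_k(Z_n\leq k_n)\leq k_n^r\,\e_k[Z_n^{-r}]\leq L\,k_n^r\,\gamma_k^n .\qedhere
\]
\end{proof}

\end{document}
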